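\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[An involution of the Geng--Xue equation]{On an involution of the Geng--Xue equation: overlapping peakons and the Novikov--DP correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang found a bijection between the pure $N$-peakon trajectories of the Novikov and Degasperis--Procesi (DP) equations. We show that it comes from a symmetry of the two-component Geng--Xue equation, which has both equations as reductions. The symmetry is an explicit involution that exchanges the two reductions. On peakons it conjugates two $4N$-dimensional flows, and Chang's bijection is its restriction to $2N$-dimensional invariant submanifolds. One of the flows describes interlacing peakons. The other describes overlapping peakons, whose definition was left open by Lundmark and Szmigielski. We prove that an overlapping peakon carries one additional variable, and that the resulting ODE system governs the peakon limits of smooth solutions with nonnegative momenta. We then solve this system in terms of Cauchy bimoment determinants.
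\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{On DP and Novikov peakons}
Throughout, $m=u-u_{xx}$ and $n=v-v_{xx}$. The Novikov equation and the Degasperis--Procesi (DP) equation are, respectively,
\[
m_t+(m_xu+3mu_x)u=0,\qquad n_t+n_xv+3nv_x=0 .
\]
Their pure multipeakon solutions were computed by inverse spectral methods in \cite{HLS} and \cite{LS05}. For smooth solutions, Kang, Liu, Olver and Qu \cite{KLOQ} linked the two equations through a third one, by composing Liouville and Miura transformations.

Chang \cite{Chang} discovered a direct link between the peakons. Let $u=\sum_{k=1}^Nm_ke^{-|x-x_k|}$ be a Novikov multipeakon with $m_k>0$ and $-\infty=x_0<x_1<\dots<x_N$, and put
\begin{equation}\label{chang}
e^{-y_k}=\sum_{j=k}^Nm_je^{-x_j},\qquad \tilde n_k=\big(e^{2x_k}-e^{2x_{k-1}}\big)e^{-2y_k}.
\end{equation}
His theorem states that $\sum\tilde n_ke^{-|x-y_k|}$ is a DP multipeakon, and that \eqref{chang} is a bijection between the pure peakon trajectories of the two equations. He used it to write down the constants of motion of Novikov peakons.

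\subsection{On the Geng--Xue equation and its peakons}
The Geng--Xue (GX) equation \cite{GX}
\begin{equation}\label{GX}
m_t+(m_xu+3mu_x)v=0,\qquad n_t+(n_xv+3nv_x)u=0
\end{equation}
becomes the Novikov equation for $u=v$ and the DP equation for $u=1$. The reciprocal and B\"acklund transformations in \cite{LN,WL} use the coordinate $\int(mn)^{1/3}dx$, which degenerates on peakons.

Write $\langle f\rangle$ for the mean of the one-sided limits of $f$. The ansatz
\begin{equation}\label{ansatz}
u=\sum_{k=1}^Nm_ke^{-|x-x_k|},\qquad v=\sum_{k=1}^Nn_ke^{-|x-x_k|}
\end{equation}
leads formally to the \emph{averaged system}
\begin{equation}\label{avg}
\dot x_k=uv,\quad \dot m_k=m_k\big(u\langle v_x\rangle-2\langle u_x\rangle v\big),\quad \dot n_k=n_k\big(\langle u_x\rangle v-2u\langle v_x\rangle\big),
\end{equation}
with all functions evaluated at $x_k$. Lundmark and Szmigielski \cite{LS17} justified \eqref{avg} when the peakons do not overlap, that is, when $m_kn_k=0$ for all $k$. They solved it when the peaks of $u$ and $v$ interlace \cite{LS16,LS17}, and Shuaib and Lundmark \cite{SL} solved it for all non-overlapping configurations with positive amplitudes.

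At an overlap, \eqref{GX} contains the product of a Dirac mass and a function that jumps at the same point. The theory just described therefore does not even contain the Novikov peakons. Whether overlapping peakons can be defined is left open in \cite[Remark 2.3]{LS17}. This question has to be settled before \eqref{chang} can be extended to two components.

\subsection{Contributions and outline of the paper}
We prove the following.
\begin{enumerate}[(i)]
\item The GX equation has an explicit involution that exchanges its Novikov and DP reductions. It acts on smooth solutions and on a Lagrangian class of solutions that includes peakons (Theorem \ref{th:inv}, Corollary \ref{co:smooth}).
\item Overlapping peakons need one extra variable per site. They obey the $4N$-dimensional system \eqref{ODE}, and they are exactly the peakon limits of smooth solutions with nonnegative momenta supported initially in a fixed compact set (Theorem \ref{th:limit}). When all sites overlap, \eqref{avg} gives such a limit only if $u$ and $v$ are proportional.
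\item Our main result is an explicit bijection between overlapping $N$-peakon trajectories and interlacing $((N+1)+N)$-peakon trajectories, the latter taken modulo their two outermost positions (Theorem \ref{th:main}). Its restriction to the Novikov peakons is \eqref{chang} (Corollary \ref{co:chang}).
\item The overlapping system is solved explicitly and has $2N$ independent, explicit constants of motion (Theorem \ref{th:spec}, Corollary \ref{co:const}).
\end{enumerate}
Items (ii)--(iv) concern nonnegative amplitudes; antipeakons and shockpeakons are not treated.

Section \ref{s:det} recalls the determinants that we need. Section \ref{s:inv} constructs the involution. Section \ref{s:peak} proves (ii) and (iii), and Section \ref{s:spec} proves (iv).

\section{On bimoment determinants for two measures}\label{s:det}

Let $0<\lambda_1<\dots<\lambda_N$ and $0<\mu_1<\dots<\mu_N$, and let $a_i,b_j$ be real. For $p,r\in\mathbb Z$ put
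\[
\alpha_p=\sum_ia_i\lambda_i^p,\qquad \beta_r=\sum_jb_j\mu_j^r,\qquad I_{p,r}=\sum_{i,j}\frac{a_ib_j\lambda_i^p\mu_j^r}{\lambda_i+\mu_j}.
\]

\begin{define}
Set $F_0^{(p,r)}=1$ and, for $k\ge1$,
\[
F_k^{(p,r)}=\det(I_{p+i,r+j})_{i,j=0}^{k-1},\qquad
G_k^{(p,r)}=\det\big(I_{p+i,r+j}\ \ \alpha_{p+i}\big)_{\substack{0\le i\le k-1\\0\le j\le k-2}} .
\]
Let $\bar G_k^{(p,r)}$ be $G_k^{(p,r)}$ with $(\lambda,a)$ and $(\mu,b)$ exchanged.
\end{define}

Since $I_{p+1,r}+I_{p,r+1}=\alpha_p\beta_r$, column operations give
\begin{equation}\label{shift}
\det\big(\alpha_{p-1+i}\ \ I_{p+i,r+j}\big)_{\substack{0\le i\le k-1\\0\le j\le k-2}}=G_k^{(p-1,r+1)}.
\end{equation}
The following Heine-type formula is known; see \cite{BGS} and \cite[Appendix A]{LS16}. It is a polynomial identity in $a_i,b_j$, so their signs do not matter.

\begin{prop}\label{pr:heine}
Let $\Delta$ denote a Vandermonde product. The sum
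\[
\sum_{\mathcal I,\mathcal J\subset\{1,\dots,N\}}\frac{\Delta_{\mathcal I}(\lambda)^2\Delta_{\mathcal J}(\mu)^2}{\prod_{i\in\mathcal I,j\in\mathcal J}(\lambda_i+\mu_j)}\prod_{i\in\mathcal I}a_i\lambda_i^p\prod_{j\in\mathcal J}b_j\mu_j^r
\]
equals $F_k^{(p,r)}$ when taken over $|\mathcal I|=|\mathcal J|=k$, and $G_k^{(p,r)}$ when taken over $|\mathcal I|=k$, $|\mathcal J|=k-1$. In particular, both determinants are positive for $1\le k\le N$ if all $a_i,b_j$ are positive.
\end{prop}

\section{An involution of the Geng--Xue equation}\label{s:inv}

\subsection{Lagrangian form}
For a smooth solution of \eqref{GX}, let $x(s,t)$ be the characteristics, $\dot x=uv$, labelled by $s$. A dot denotes $\partial_t$ at fixed $s$, and $d$ denotes the differential in $s$. Along the characteristics put
\begin{equation}\label{var}
A=e^{2x},\quad U=e^xu,\quad V=e^xv,\quad Q=\tfrac12e^{-x}(u+u_x),\quad S=\tfrac12e^{-x}(v+v_x).
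\end{equation}
Then $dQ=-\frac12e^{-x}m\,dx$ and $dS=-\frac12e^{-x}n\,dx$. The first equation of \eqref{GX} says that $\partial_t(m\,dx)=(uv_x-2u_xv)\,m\,dx$, and we have $uv_x-2u_xv-uv=2SU-4QV$. The second equation is symmetric. Hence
\begin{gather}
dU=Q\,dA,\qquad dV=S\,dA,\qquad \dot A=2UV,\label{L1}\\
d\dot Q=(2SU-4QV)\,dQ,\qquad d\dot S=(2QV-4SU)\,dS.\label{L2}
\end{gather}
These steps are reversible. A smooth solution of \eqref{L1}--\eqref{L2} with $A>0$ and $A_s\ne0$ therefore defines a smooth solution of \eqref{GX}.

\begin{define}
A \emph{Lagrangian solution} is a solution $(A,Q,S,U,V)$ of \eqref{L1}--\eqref{L2}, on a product of intervals, that is smooth in $t$ with values in the locally Lipschitz functions of $s$.
\end{define}

We allow $A$ to be constant on an interval of labels. This is the device used for concentrated energy in the Camassa--Holm equation \cite{BC,HR}.

\subsection{The involution}
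The symmetry becomes visible after two potentials $W,Y$ are added:
\begin{equation}\label{ext}
\begin{gathered}
dU=Q\,dA,\qquad dW=2Q\,dS,\qquad dV=S\,dA,\qquad dY=U\,dW,\\
\dot A=2UV,\qquad \dot W=-2SY,\qquad \dot Q=2QSU-2Q^2V-Y.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:inv}
Every Lagrangian solution extends to a solution of \eqref{ext}, with $Y$ unique and $W$ unique up to an additive constant. Where $Q\neq0$, the system \eqref{ext} implies \eqref{L2}, and it is invariant under the involution
\begin{equation}\label{inv}
A\leftrightarrow W,\qquad S\leftrightarrow U,\qquad V\leftrightarrow Y,\qquad Q\mapsto\hat Q=\frac1{2Q},\qquad t\mapsto-t.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{L1} and define $Y$ by the last equation of \eqref{ext}. Then
\[
dY=2QU\,dS+(2SU-4QV)\,dQ-d\dot Q .
\]
So the first equation of \eqref{L2} is equivalent to $dY=2QU\,dS$. If it holds, then
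\[
\partial_t(2Q\,dS)+d(2SY)=2Q\big(d\dot S-(2QV-4SU)\,dS\big).
\]
The second equation of \eqref{L2} thus implies that $W$ exists, and the converse holds where $Q\ne0$.

The substitution \eqref{inv} exchanges the first equation of \eqref{ext} with the second, the third with the fourth, and the fifth with the sixth. The seventh gives
\[
-\partial_t\hat Q=\frac{\dot Q}{2Q^2}=2\hat QUS-2\hat Q^2Y-V,
\]
which is its own image.
\end{proof}

The GX equation is invariant under $(x,t)\mapsto(-x,-t)$. Composing \eqref{inv} with this reflection restores the direction of time. By \eqref{var}, the new Eulerian variables $\tilde x,\tilde u,\tilde v$ are given by
\begin{equation}\label{tilde}
\begin{gathered}
W=e^{-2\tilde x},\qquad S=e^{-\tilde x}\tilde u,\qquad Y=e^{-\tilde x}\tilde v,\\
2\hat Q=e^{\tilde x}(\tilde u-\tilde u_{\tilde x}),\qquad 2U=e^{\tilde x}(\tilde v-\tilde v_{\tilde x}).
\end{gathered}
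\end{equation}

\begin{coro}\label{co:smooth}
Let $(u,v)$ be a smooth solution of \eqref{GX} near a point where $(u+u_x)n\ne0$, and choose $W>0$ there. Then $(\tilde u,\tilde v)$ is a smooth local solution of \eqref{GX} in the variables $(\tilde x,t)$. If $u=v$ and $Q>0$, one may take $W=Q^2$, and then $\tilde u=1$. If $u=1$, then $\tilde u=\tilde v$.
\end{coro}

\begin{proof}
Since $W_s=2QS_s\ne0$, the first claim follows from Theorem \ref{th:inv}.

If $u=v$, then $S=Q$, $U=V$ and $\dot Q=-Y$. So $W=Q^2$ satisfies \eqref{ext}, and $\tilde u=S/\sqrt W=1$.

If $u=1$, then $Q=\frac12e^{-x}$, $U=e^x$ and $\dot Q=-\frac12e^{-x}v=-2Q^2V$. Hence $Y=2QSU=S$.
\end{proof}

\subsection{Global solutions}
Call a triple $(A,Q,S)$ of Lipschitz functions on $[0,1]$ \emph{admissible} if $A$ is nondecreasing, $Q$ and $S$ are nonincreasing, and $A(0)=Q(1)=S(1)=0$. For such a triple put
\[
U=\int_0^sQ\,dA,\qquad V=\int_0^sS\,dA,\qquad H=\int_0^1QS\,dA .
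\]

\begin{prop}\label{pr:global}
Each admissible triple is the initial value of a unique Lagrangian solution on $[0,1]\times\mathbb R$ with $A=U=V=0$ at $s=0$ and $Q=S=0$ at $s=1$. The quantity $H$ is conserved. At time $t$, each of $A_s,Q_s,S_s$ equals its initial value times a factor between $e^{-4H|t|}$ and $e^{4H|t|}$.
\end{prop}

\begin{proof}
With these boundary values, $\dot A=2UV$ is equivalent to
\[
d\dot A=2(QV+SU)\,dA .
\]
Together with \eqref{L2}, this is an ODE with a polynomial vector field for $(A_s,Q_s,S_s)\in L^\infty(0,1)^3$. It has a unique local solution. Each unknown is multiplied by a positive factor, so admissibility persists. Integration by parts gives
\[
\dot H=\int_0^1\big(QS\,d\dot A-V\,d\dot Q-U\,d\dot S\big)=2\int_0^1d\big(Q^2V^2+S^2U^2-QSUV\big)=0 .
\]
By monotonicity, $0\le QV\le H$ and $0\le SU\le H$. All three growth rates are therefore at most $4H$ in absolute value, and the solution is global.
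\end{proof}

For these solutions we take
\begin{equation}\label{WY}
W=-2\int_s^1Q\,dS,\qquad Y=-2\int_s^1QU\,dS,
\end{equation}
which is consistent with \eqref{ext} at $s=1$. Since $U(s)=-\int_0^1\min(A(s),A)\,dQ$, the Eulerian fields are
\begin{equation}\label{euler}
e^xu=-\int_0^1\min(e^{2x},A)\,dQ,\qquad e^xv=-\int_0^1\min(e^{2x},A)\,dS .
\end{equation}

Nonnegative initial momenta $m,n\in C_c^\infty(\mathbb R)$ give smooth admissible triples with $A_s>0$. The growth rates are as regular in $s$ as $A,Q,S$, so smoothness persists by bootstrapping. In this case \eqref{euler} is the global smooth solution of \eqref{GX} with $u=\frac12e^{-|x|}*m$ and $v=\frac12e^{-|x|}*n$.

\section{Correspondence between overlapping and interlacing multipeakons}\label{s:peak}

\subsection{Overlapping multipeakons}
We attach a variable $c_k$ to each site of \eqref{ansatz} and consider the system
\begin{equation}\label{ODE}
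\begin{aligned}
\dot x_k&=uv,\\
\dot m_k&=m_k\big(u\langle v_x\rangle-2\langle u_x\rangle v\big)+uc_k,\\
\dot n_k&=n_k\big(\langle u_x\rangle v-2u\langle v_x\rangle\big)-vc_k,\\
\dot c_k&=-c_k\big(u\langle v_x\rangle+\langle u_x\rangle v\big)+m_kn_k(un_k-vm_k),
\end{aligned}
\end{equation}
with all functions evaluated at $x_k$. Its phase space is
\[
\mathcal Q=\{x_1<\dots<x_N,\ \ m_k>0,\ \ n_k>0,\ \ |c_k|<m_kn_k\}.
\]
Let $\mathcal Q'$ be the larger set on which $m_k,n_k\ge0$ and $|c_k|\le m_kn_k$, the positions still being distinct. At non-overlapping points of $\mathcal Q'$ all $c_k$ vanish, and \eqref{ODE} reduces to \eqref{avg}.

An admissible triple is of \emph{peakon type} if $[0,1]$ splits into consecutive closed intervals $\Gamma_1,\Pi_1,\dots,\Gamma_N,\Pi_N,\Gamma_{N+1}$, possibly degenerate, with two properties. First, $Q$ and $S$ are constant on each gap $\Gamma_k$. Second, $A=e^{2x_k}$ on $\Pi_k$, where $x_1<\dots<x_N$. On $\Pi_k$ put $d\mathfrak m=-e^{x_k}dQ$ and $d\mathfrak n=-e^{x_k}dS$, and define
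\begin{equation}\label{mnc}
m_k=\int_{\Pi_k}d\mathfrak m,\quad n_k=\int_{\Pi_k}d\mathfrak n,\quad c_k=\iint_{\Pi_k^2}\sgn(s'-s)\,d\mathfrak m(s)\,d\mathfrak n(s').
\end{equation}
This is a point of $\mathcal Q'$, and \eqref{euler} becomes \eqref{ansatz}. The number $c_k$ records the order of the two momenta inside the peak.

Every point of $\mathcal Q$ comes from a \emph{staircase}. For this triple $\Gamma_{N+1}=\{1\}$, and $\Pi_k$ consists of three steps. On them, in turn, only $S$, only $Q$ and only $S$ decreases, by the positive amounts
\begin{equation}\label{steps}
\sigma_k^-=\frac{m_kn_k-c_k}{2m_k}e^{-x_k},\qquad q_k=m_ke^{-x_k},\qquad \sigma_k^+=\frac{m_kn_k+c_k}{2m_k}e^{-x_k}.
\end{equation}
Allowing steps of size zero gives all of $\mathcal Q'$.

\begin{remark}
The variable $c_k$ is a signed area for the curve $(Q,S)$, like the L\'evy area in rough path theory \cite{Lyons}. The three steps correspond to Lusztig's factorization of a totally positive unipotent $3\times3$ matrix \cite{Lusztig}.
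\end{remark}

\begin{lemma}\label{le:ode}
The flow of Proposition \ref{pr:global} preserves triples of peakon type, and the variables \eqref{mnc} satisfy \eqref{ODE}. Consequently \eqref{ODE} defines a global flow on $\mathcal Q'$ and on $\mathcal Q$.
\end{lemma}

\begin{proof}
The zero sets of $A_s,Q_s,S_s$ do not change in time. So triples of peakon type are preserved, and so are staircases with nonzero steps.

Fix $k$ and drop it from the notation. On $\Pi$ we have $U=e^xu$ and $V=e^xv$, so $\dot x=uv$. Put
\[
P(s)=\int_\Pi\sgn(s'-s)\,d\mathfrak m(s'),\qquad R(s)=\int_\Pi\sgn(s'-s)\,d\mathfrak n(s').
\]
Then $dP=-2\,d\mathfrak m$ and $dR=-2\,d\mathfrak n$, and $(P,R)$ runs from $(m,n)$ to $(-m,-n)$. Also $2e^xQ=u+\langle u_x\rangle+P$ and $2e^xS=v+\langle v_x\rangle+R$. By \eqref{L2}, the measures $d\mathfrak m$ and $d\mathfrak n$ grow at the rates
\[
\rho=u(\langle v_x\rangle+R)-2v(\langle u_x\rangle+P),\qquad
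\bar\rho=v(\langle u_x\rangle+P)-2u(\langle v_x\rangle+R).
\]
We have $\int P\,d\mathfrak m=\int R\,d\mathfrak n=0$ and $\int R\,d\mathfrak m=-\int P\,d\mathfrak n=c$. This gives the equations for $m$ and $n$. Finally,
\begin{align*}
\dot c&=\int R\rho\,d\mathfrak m-\int P\bar\rho\,d\mathfrak n\\
&=-c\big(u\langle v_x\rangle+\langle u_x\rangle v\big)-\frac u2\int d(PR^2)+\frac v2\int d(P^2R).
\end{align*}
The last two integrals equal $-2mn^2$ and $-2m^2n$, which gives the equation for $c$.
\end{proof}

The next theorem shows that \eqref{ODE} is forced by the PDE. Let $\chi_k\ge0$ be continuous with compact support, equal to $1$ near $x_k$ and to $0$ near the other sites.

\begin{theorem}\label{th:limit}
Let $m^\varepsilon,n^\varepsilon\ge0$ be smooth initial momenta supported in a fixed compact set. Suppose that, as $\varepsilon\to0$, they converge weakly to $2\sum m_k\delta_{x_k}$ and $2\sum n_k\delta_{x_k}$, and that
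\begin{equation}\label{climit}
\frac14\iint\sgn(x'-x)\chi_k(x)\chi_k(x')\,m^\varepsilon(x)\,n^\varepsilon(x')\,dx\,dx'\longrightarrow c_k .
\end{equation}
(The second condition always holds along a subsequence.) Then $\{x_k,m_k,n_k,c_k\}\in\mathcal Q'$. The smooth solutions $(u^\varepsilon,v^\varepsilon)$ converge, locally uniformly in $(x,t)\in\mathbb R^2$, to the functions \eqref{ansatz} given by the solution of \eqref{ODE} with this initial value. Every point of $\mathcal Q'$ occurs in this way.
\end{theorem}

\begin{proof}
At $t=0$, fix $A(1)$ beyond the supports and the sites. Choose the label so that $A-Q-S$ is affine in $s$. The initial triples are then uniformly Lipschitz, and $H$ is bounded. By Proposition \ref{pr:global}, the solutions are uniformly Lipschitz on $[0,1]\times[-T,T]$ for every $T$.

Along a subsequence, $A,Q,S$ converge locally uniformly, and their $s$-derivatives converge weak-$*$ in $L^\infty$ at each time. Integration by parts shows that $U$, $V$ and the integrals \eqref{euler} converge locally uniformly as well. We can therefore pass to the limit in
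\[
Q(s,t)=Q(s,0)-\int_0^t\!\int_s^1(2SU-4QV)\,dQ\,dt'
\]
and in the corresponding equations for $S$ and $A$. So the limit is one of the solutions of Proposition \ref{pr:global}.

At $t=0$, the images of the limiting measures $-dQ$ and $-dS$ under $A$ are
\[
\sum m_ke^{-x_k}\delta_{e^{2x_k}}\qquad\text{and}\qquad\sum n_ke^{-x_k}\delta_{e^{2x_k}} .
\]
Hence the limit is of peakon type, with $\Pi_k=A^{-1}(e^{2x_k})$. With the continuous function $\psi(A)=\sqrt A\,\chi_k(\frac12\ln A)$, the left side of \eqref{climit} is
\[
\iint\sgn(s'-s)\,\psi(A^\varepsilon(s))\,\psi(A^\varepsilon(s'))\,Q^\varepsilon_s(s)\,S^\varepsilon_s(s')\,ds\,ds' .
\]
The product $Q_s^\varepsilon(s)S_s^\varepsilon(s')$ converges weak-$*$ on $[0,1]^2$. So this integral tends to the number $c_k$ of \eqref{mnc}.

Lemma \ref{le:ode} now identifies the limit of $(u^\varepsilon,v^\varepsilon)$. The limit does not depend on the subsequence, so the whole family converges. For the last claim, replace the three steps at each site by three narrow disjoint bumps in the same order.
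\end{proof}

\begin{coro}
A solution of the averaged system \eqref{avg} with all $m_k,n_k>0$ is such a limit if and only if $m_k/n_k$ does not depend on $k$.
\end{coro}

\begin{proof}
Suppose that it is a limit. Comparing \eqref{avg} with \eqref{ODE} gives $c_k\equiv0$, and hence $u(x_k)n_k=v(x_k)m_k$. Choose $k$ for which $\kappa=m_k/n_k$ is largest. Then
\[
\sum_j(\kappa n_j-m_j)e^{-|x_k-x_j|}=0 .
\]
All terms are nonnegative, so $m_j=\kappa n_j$ for every $j$. Conversely, the set on which $m_j=\kappa n_j$ and $c_j=0$ for all $j$ is invariant under \eqref{ODE}, and the two systems agree on it.
\end{proof}

\subsection{Interlacing multipeakons}
Consider a non-overlapping solution $(\tilde u,\tilde v)$. Let $\tilde u$ have peaks $\tilde m_ke^{-|x-z_k|}$ for $0\le k\le N$, and let $\tilde v$ have peaks $\tilde n_ke^{-|x-y_k|}$ for $1\le k\le N$, where $z_0<y_1<z_1<\dots<y_N<z_N$. Put $\gamma_-=\tilde m_0e^{z_0}$ and $\gamma_+=\tilde m_Ne^{-z_N}$. Between $z_0$ and $z_N$,
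\begin{equation}\label{inter}
\tilde u=\gamma_-e^{-x}+\gamma_+e^{x}+\sum_{k=1}^{N-1}\tilde m_ke^{-|x-z_k|},\qquad \tilde v=\sum_{k=1}^N\tilde n_ke^{-|x-y_k|}.
\end{equation}
From now on $\tilde u$ denotes this expression on the whole line. The equations \eqref{avg} imply the closed system
\begin{equation}\label{ODE2}
\begin{aligned}
\dot y_k&=(\tilde u\tilde v)(y_k),&\dot{\tilde n}_k&=\tilde n_k\big(\tilde u_x\tilde v-2\tilde u\langle\tilde v_x\rangle\big)(y_k),\\
\dot z_k&=(\tilde u\tilde v)(z_k),&\dot{\tilde m}_k&=\tilde m_k\big(\tilde u\tilde v_x-2\langle\tilde u_x\rangle\tilde v\big)(z_k),\\
\dot\gamma_-&=2\gamma_-^2\sum_j\tilde n_je^{-y_j},&\dot\gamma_+&=-2\gamma_+^2\sum_j\tilde n_je^{y_j},
\end{aligned}
\end{equation}
with $1\le k\le N$ in the first line and $1\le k\le N-1$ in the second. For the third line, use $\tilde v_x=\tilde v$ and $\langle\tilde u_x\rangle=\tilde u-\tilde m_0$ at $z_0$, and the mirror relations at $z_N$.

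Thus $z_0$ and $z_N$ do not influence the other variables. Forgetting them leaves the $4N$-dimensional phase space
\[
\mathcal P=\{y_1<z_1<\dots<z_{N-1}<y_N,\ \ \tilde m_k>0,\ \ \tilde n_k>0,\ \ \gamma_\pm>0\}.
\]

\subsection{One-to-one correspondence}
For a point of $\mathcal Q$, put $A_0=0$, $A_k=e^{2x_k}$ and $l_k=A_k-A_{k-1}$. With the notation \eqref{steps}, set
\[
Q_k=\sum_{j\ge k}q_j,\qquad S_k=\sum_{j\ge k}(\sigma_j^-+\sigma_j^+),\qquad W_k=2\sum_{j\ge k}(Q_j\sigma_j^-+Q_{j+1}\sigma_j^+).
\]
These vanish for $k=N+1$, and they are the values of $Q,S,W$ on the gap $\Gamma_k$ of the staircase. The point is recovered from them by
\begin{equation}\label{back}
\begin{gathered}
e^{2x_k}=A_k,\qquad m_k=e^{x_k}(Q_k-Q_{k+1}),\qquad n_k=e^{x_k}(S_k-S_{k+1}),\\
c_k=A_k\big[(Q_k+Q_{k+1})(S_k-S_{k+1})-W_k+W_{k+1}\big].
\end{gathered}
\end{equation}

\begin{theorem}\label{th:main}
The formulas
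\begin{equation}\label{Theta}
\begin{aligned}
e^{-2y_k}&=W_k,&\tilde n_k&=e^{-y_k}Q_kl_k,\\
e^{-2z_k}&=W_k-2Q_k\sigma_k^-,&\tilde m_k&=\frac{e^{-z_k}}2\Big(\frac1{Q_{k+1}}-\frac1{Q_k}\Big),\\
\gamma_-&=\frac1{2Q_1},&\gamma_+&=\sigma_N^+
\end{aligned}
\end{equation}
define a diffeomorphism $\Theta:\mathcal Q\to\mathcal P$ that conjugates the overlapping flow \eqref{ODE} to the interlacing flow \eqref{ODE2}. Its inverse is given by \eqref{back} and
\begin{equation}\label{Thetainv}
\begin{gathered}
A_k=\sum_{j\le k}\tilde n_je^{2y_j}(\tilde u-\tilde u_x)(y_j),\qquad Q_k=\frac{e^{-y_k}}{(\tilde u-\tilde u_x)(y_k)},\\
S_k=e^{-y_k}\tilde u(y_k),\qquad W_k=e^{-2y_k}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: $\Theta$ is a diffeomorphism.} The numbers $l_k,\sigma_k^-,q_k,\sigma_k^+$ identify $\mathcal Q$ with $(0,\infty)^{4N}$. The space $\mathcal P$ is identified with $(0,\infty)^{4N}$ by $\gamma_\pm$, $\tilde m_ke^{z_k}$, $\tilde n_ke^{y_k}$ and the consecutive differences of the sequence
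\[
e^{-2y_1},\ e^{-2z_1},\ \dots,\ e^{-2y_N},\ 0 .
\]
By \eqref{Theta}, the numbers $\gamma_-$ and $\tilde m_ke^{z_k}$ correspond bijectively to the sequences $Q_1>\dots>Q_N>0$. The remaining coordinates are $\sigma_N^+$, $Q_kl_k$, $2Q_k\sigma_k^-$ and, for $k<N$, $2Q_{k+1}\sigma_k^+$. They determine the $l_k$ and $\sigma_k^\pm$ smoothly and without restriction.

\emph{Step 2: the image of a staircase.} Take the staircase of a point of $\mathcal Q$, with $W,Y$ as in \eqref{WY}. Let $s^\circ$ be the beginning of the last $Q$-step. On $[0,s^\circ]$ we have $Q\ge Q_N>0$, so Theorem \ref{th:inv} applies there. At $s^\circ$ we have $W=Y=0$ and $S=\gamma_+$.

For $s<s^\circ$ put $\tilde x=-\frac12\ln W$. This function equals $y_k$ on $\Gamma_k$, equals $z_k$ on the $k$th $Q$-step, and increases on the $S$-steps. On the $S$-steps, \eqref{Theta} gives
\[
\frac{dS}{dW}=\hat Q=\gamma_-+\sum_{z_j<\tilde x}\tilde m_je^{z_j},\qquad \frac{dY}{dW}=U=\sum_{y_j<\tilde x}\tilde n_je^{y_j}.
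\]
Elsewhere $S$, $Y$ and $W$ are locally constant. Integrating from $s^\circ$ gives
\[
S=\gamma_++\gamma_-W+\sum_j\tilde m_je^{z_j}\min(W,e^{-2z_j}),\qquad Y=\sum_j\tilde n_je^{y_j}\min(W,e^{-2y_j}).
\]
Hence \eqref{tilde} holds with the functions \eqref{inter}, with two qualifications. On $\Gamma_k$, the function $U$ runs between the two one-sided values given by \eqref{tilde}. On the $Q$-steps, the same is true of $\hat Q$. Evaluating \eqref{tilde} on $\Gamma_k$ proves \eqref{Thetainv}.

\emph{Step 3: the dynamics.} Let the staircase evolve. From $\dot W=-2SY$ we get $\dot{\tilde x}=SY/W=\tilde u\tilde v$, which gives the equations for $y_k$ and $z_k$. By Theorem \ref{th:inv}, the images of \eqref{L2} hold:
\[
\partial_t\,dU=(4SU-2\hat QY)\,dU,\qquad \partial_t\,d\hat Q=(4\hat QY-2SU)\,d\hat Q .
\]
On $\Gamma_k$ the functions $S,Y,\hat Q$ are constant, and $U$ increases by $\tilde n_ke^{y_k}$. Integrating the first equation over $\Gamma_k$ gives
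\[
\frac d{dt}\ln(\tilde n_ke^{y_k})=\big[2\tilde u(\tilde v-\langle\tilde v_x\rangle)-\tilde v(\tilde u-\tilde u_x)\big](y_k).
\]
On the $k$th $Q$-step, $k<N$, the functions $S,Y,U$ are constant, and $\hat Q$ increases by $\tilde m_ke^{z_k}$. Integrating the second equation gives
\[
\frac d{dt}\ln(\tilde m_ke^{z_k})=\big[2\tilde v(\tilde u-\langle\tilde u_x\rangle)-\tilde u(\tilde v-\tilde v_x)\big](z_k).
\]
Subtracting $\tilde u\tilde v$ from these two expressions yields the equations for $\tilde n_k$ and $\tilde m_k$.

At $s=0$, the last equation of \eqref{ext} reads $\dot Q_1=-Y=-\sum\tilde n_je^{-y_j}$. This is the equation for $\gamma_-$. On the last $S$-step we have $Q=0$ and $U=\sum\tilde n_je^{y_j}$. Integrating $d\dot S=-4SU\,dS$ over that step gives the equation for $\gamma_+$.

Thus $\Theta$ maps solutions of \eqref{ODE} to solutions of \eqref{ODE2}. Since $\Theta$ is a diffeomorphism, it conjugates the two flows.
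\end{proof}

\subsection{On the Novikov and DP reductions}
Let $\mathcal Q_0\subset\mathcal Q$ be the set where $m_k=n_k$ and $c_k=0$ for all $k$. It is invariant, and on it \eqref{ODE} is the Novikov peakon system
\[
\dot x_k=u(x_k)^2,\qquad \dot m_k=-m_k\big(u\langle u_x\rangle\big)(x_k).
\]
Let $\mathcal P_0\subset\mathcal P$ be the set where $\tilde u(y_k)=1$ and $\tilde u_x(y_k)=0$ for all $k$. There $\tilde u=\cosh(x-y_k)$ near $y_k$, which forces
\[
z_k=\frac{y_k+y_{k+1}}2,\qquad \tilde m_k=\sinh\frac{y_{k+1}-y_k}2,\qquad \gamma_-=\frac{e^{y_1}}2,\qquad\gamma_+=\frac{e^{-y_N}}2 .
\]
So $\mathcal P_0$ is parametrized by arbitrary $y_1<\dots<y_N$ and $\tilde n_k>0$. On it, the first line of \eqref{ODE2} is the DP peakon system
\[
\dot y_k=\tilde v(y_k),\qquad \dot{\tilde n}_k=-2\tilde n_k\langle\tilde v_x\rangle(y_k).
\]

\begin{coro}\label{co:chang}
We have $\Theta(\mathcal Q_0)=\mathcal P_0$, and the restriction of $\Theta$ to $\mathcal Q_0$ is Chang's bijection \eqref{chang}.
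\end{coro}

\begin{proof}
By \eqref{back}, $\mathcal Q_0$ is defined by the conditions $S_k=Q_k$ and $W_k=Q_k^2$. By \eqref{Thetainv}, these are the conditions that define $\mathcal P_0$. Under them, the first line of \eqref{Theta} reads $e^{-y_k}=Q_k$ and $\tilde n_k=l_ke^{-2y_k}$.
\end{proof}

\section{Explicit solution and constants of motion}\label{s:spec}

As in the interlacing case \cite{LS16}, we use two spectral problems, oscillatory kernels and Cauchy bimoments. Here the two spectra both have $N$ points, and no further parameters are needed. A bar denotes the exchange of $u$ and $v$. It acts by $(m_k,n_k,c_k)\mapsto(n_k,m_k,-c_k)$, preserves \eqref{ODE}, exchanges $Q_k$ with $S_k$, and sends $W_k$ to $\bar W_k=2Q_kS_k-W_k$.

\subsection{The spectral data}
Fix a point of $\mathcal Q$ and its staircase, and choose $s_k\in\Gamma_k$. For $j<k\le N+1$ put
\begin{equation}\label{D}
\begin{aligned}
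D_{j,k}&=2\iint_{s_j<s<s'<s_k}dQ(s)\,dS(s')=\bar W_j+W_k-2Q_jS_k\\
&=\sum_{j\le i<k}(m_in_i+c_i)e^{-2x_i}+2\sum_{j\le i<i'<k}m_in_{i'}e^{-x_i-x_{i'}} .
\end{aligned}
\end{equation}
Equip $\mathbb R^N$ with the inner product $(f,g)=\sum l_kf_kg_k$. Write $\one=(1,\dots,1)^\top$, $\mathbf Q=(Q_k)$, $\mathbf S=(S_k)$ and $\bar{\mathbf W}=(\bar W_k)$. Define the $N\times N$ matrix $K$ by
\begin{equation}\label{K}
K_{kj}=2l_j\iint_{s_j<s<s',\ s_k<s'}dQ(s)\,dS(s')=l_j\big(2Q_jS_{\max(j,k)}-W_{\max(j,k)}\big).
\end{equation}
Two identities follow directly from \eqref{K}:
\begin{gather}
Kf=(f,\bar{\mathbf W})\,\one-\mathcal Df,\label{K1}\\
(Kf,g)+(f,\bar Kg)=2(f,\mathbf Q)(g,\mathbf S).\label{K2}
\end{gather}
Here $\mathcal D$ is strictly lower triangular, with $\mathcal D_{kj}=l_jD_{j,k}$ for $j<k$.

\begin{lemma}\label{le:K}
The principal minor of $K$ with indices $i_1<\dots<i_p$ equals $\prod_{r=1}^pl_{i_r}D_{i_r,i_{r+1}}$, where $i_{p+1}=N+1$. The eigenvalues of $K$ are positive and simple.
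\end{lemma}

\begin{proof}
In the principal submatrix, subtract from each row except the last the row that follows it. By \eqref{K1} the result is lower triangular, with the stated diagonal. In particular,
\begin{equation}\label{detK}
\det K=\prod_{k=1}^Nl_k(m_kn_k+c_k)e^{-2x_k}>0 .
\end{equation}
The indicator of $\{s<s'\}$ and its transpose are totally nonnegative kernels. By \eqref{K} and the Cauchy--Binet formula, $K$ is totally nonnegative. Its entries are positive. A nonsingular totally nonnegative matrix with positive entries is oscillatory, and so has positive simple eigenvalues \cite{GK}.
\end{proof}

Let the eigenvalues of $K$ be $1/\lambda_i$, with $\lambda_1<\dots<\lambda_N$. Write $\one=\sum f_i$ with $Kf_i=f_i/\lambda_i$, and put $a_i=\lambda_i(f_i,\mathbf Q)$. Then the Weyl function is
\[
\omega(\lambda)=\big((1-\lambda K)^{-1}\one,\mathbf Q\big)=\sum_{i=1}^N\frac{a_i}{\lambda_i-\lambda}.
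\]
Define $\mu_j,g_j,b_j$ in the same way from $\bar K$ and $\mathbf S$.

\begin{lemma}\label{le:time}
Along \eqref{ODE} we have $\dot\lambda_i=\dot\mu_j=0$, $\dot a_i=a_i/\lambda_i$ and $\dot b_j=b_j/\mu_j$.
\end{lemma}

\begin{proof}
We use the GX Lax pair in Lagrangian form. For $\lambda\ne0$, let $\phi$ solve
\begin{equation}\label{lax}
d\phi_1=2\lambda\phi_2\,dS,\quad d\phi_2=-\phi_3\,dQ,\quad d\phi_3=\phi_1\,dA,\qquad\phi(0)=(1,0,0).
\end{equation}
Let $\varphi_k$ be the constant value of $\phi_1$ on $\Gamma_k$. Integrating \eqref{lax} gives
\[
(1-\lambda K)\varphi=\phi_1(1)\one,\qquad \phi_2(1)=(\varphi,\mathbf Q).
\]
By \eqref{K1}, replacing the first column of $1-\lambda K$ by $\one$ gives a matrix of determinant $1$. Since $\varphi_1=1$, Cramer's rule yields $\phi_1(1)=\det(1-\lambda K)$. Hence $\omega=\phi_2(1)/\phi_1(1)$.

Put $\eta=\phi_2+Q\phi_3$ and $\xi=\eta-U\phi_1$, so that $d\eta=Q\phi_1\,dA$ and $d\xi=-2\lambda U\phi_2\,dS$. Define
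\[
\psi_1=2S\xi,\qquad\psi_2=\lambda^{-1}\xi+2(SU-QV)\phi_2,\qquad\psi_3=2V\eta .
\]
Using \eqref{L1} and \eqref{L2}, we find
\begin{align*}
d\psi_1&=(2\xi-4\lambda SU\phi_2)\,dS=2\lambda(\psi_2\,dS+\phi_2\,d\dot S),\\
d\psi_2&=-\big(2V\phi_2+2(SU-QV)\phi_3\big)dQ=-\psi_3\,dQ-\phi_3\,d\dot Q,\\
d\psi_3&=(2S\eta+2QV\phi_1)\,dA=\psi_1\,dA+\phi_1\,d\dot A .
\end{align*}
This is the linear system satisfied by $\dot\phi$, and $\psi(0)=0=\dot\phi(0)$. Therefore $\dot\phi=\psi$.

At $s=1$ we have $Q=S=0$. So $\dot\phi_1(1)=0$ and $\dot\omega=(\omega-U(1))/\lambda$. The first identity shows that the $\lambda_i$ are constant. Taking residues in the second gives $\dot a_i=a_i/\lambda_i$. The claims for $\mu_j,b_j$ follow by symmetry.
\end{proof}

\subsection{The inverse problem}
Let $\mathcal R$ be the set of data with $0<\lambda_1<\dots<\lambda_N$, $0<\mu_1<\dots<\mu_N$ and all $a_i,b_j>0$.

\begin{theorem}\label{th:spec}
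The spectral map is a bijection from $\mathcal Q$ onto $\mathcal R$. With $k'=N+1-k$, its inverse is given by \eqref{back} and
\begin{equation}\label{sol}
A_{k'}=\frac{2F_k^{(0,0)}}{F_{k-1}^{(1,1)}},\quad Q_{k'}=\frac{G_k^{(0,2)}}{2F_k^{(1,0)}},\quad S_{k'}=\frac{\bar G_k^{(0,2)}}{2F_k^{(0,1)}},\quad W_{k'}=\frac{F_{k-1}^{(1,2)}}{2F_k^{(0,1)}}.
\end{equation}
Setting $a_i(t)=a_i(0)e^{t/\lambda_i}$ and $b_j(t)=b_j(0)e^{t/\mu_j}$ gives all solutions of \eqref{ODE} in $\mathcal Q$.
\end{theorem}

\begin{proof}
\emph{Step 1: bimoments.} Put $e_p=K^{-p}\one$ and $\bar e_r=\bar K^{-r}\one$. By \eqref{K2}, $(f_i,g_j)=2a_ib_j/(\lambda_i+\mu_j)$. Hence
\[
(e_p,\bar e_r)=2I_{p,r},\qquad(e_p,\mathbf Q)=\alpha_{p-1}.
\]
Let $E_k$ be the space of vectors supported on the last $k$ indices. By \eqref{K1}, $KE_k\subset\mathbb R\one+E_{k-1}$ for $1\le k\le N$. Equality holds because $K$ is invertible. By induction, $e_1,\dots,e_k$ is a basis of $E_k$, and so is $\bar e_1,\dots,\bar e_k$. In particular $F_k^{(1,1)}\ne0$ for $k\le N$. Moreover $(e_p,\bar{\mathbf W})$ is the first entry of $Ke_p=e_{p-1}$. It equals $1$ for $p=1$ and $0$ for $2\le p\le N$.

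\emph{Step 2: the formulas.} The indicator vector of $\{1,\dots,k'\}$ is the only vector in $\one+E_{k-1}$ that is orthogonal to $E_{k-1}$. It therefore equals
\[
\det\big(e_p\ \ I_{p,1}\ \cdots\ I_{p,k-1}\big)_{p=0}^{k-1}\Big/F_{k-1}^{(1,1)} .
\]
Pairing it with $\one$ gives the formula for $A_{k'}$. Pairing it with $\mathbf Q$ and using \eqref{shift} gives
\begin{equation}\label{Uk}
\sum_{j\le k'}l_jQ_j=G_k^{(-1,2)}\big/F_{k-1}^{(1,1)} .
\end{equation}
Next, the vector $h=\det(e_p\ \ I_{p,1}\ \cdots\ I_{p,k-1})_{p=1}^k$ lies in $E_k$ and is orthogonal to $E_{k-1}$. It is nonzero, since the coefficient of $e_k$ is $\pm F_{k-1}^{(1,1)}$. So $h$ is a nonzero multiple of the $k'$th coordinate vector, and
\[
Q_{k'}=\frac{(h,\mathbf Q)}{(h,\one)}=\frac{G_k^{(0,2)}}{2F_k^{(1,0)}},\qquad
\bar W_{k'}=\frac{(h,\bar{\mathbf W})}{(h,\one)}=\frac{F_{k-1}^{(2,1)}}{2F_k^{(1,0)}}.
\]
Applying the bar gives the formulas for $S_{k'}$ and $W_{k'}$. In particular, the spectral map is injective.

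\emph{Step 3: positivity.} Since $F_N^{(1,1)}\ne0$, Proposition \ref{pr:heine} shows that all $a_i,b_j$ are nonzero. Follow the global flow as $t\to+\infty$. By Lemma \ref{le:time}, each sum in Proposition \ref{pr:heine} is dominated by the term in which $\mathcal I$ and $\mathcal J$ are initial segments. The positive quantity \eqref{Uk} is thus asymptotic to a positive constant times $a_k(t)$. Hence $a_k>0$, and $b_k>0$ by symmetry.

\emph{Step 4: surjectivity.} The spectral map is a continuous injection between open subsets of $\mathbb R^{4N}$. By invariance of domain, its image is open.

Suppose that the spectral data of a sequence in $\mathcal Q$ converge in $\mathcal R$. By \eqref{sol} and Proposition \ref{pr:heine}, the numbers $A_k,Q_k,S_k,W_k$ converge, and the limits of the $A_k$ are positive. So the peakon variables converge, and the limits of $l_k$, $m_k$, $n_k$ and $m_kn_k\pm c_k$ are nonnegative. Now $\det K=\prod\lambda_i^{-1}$ and $\det\bar K=\prod\mu_j^{-1}$ have positive limits. By \eqref{detK} and its barred version, all the nonnegative limits just listed are positive. The limit point therefore lies in $\mathcal Q$, and the image is closed in $\mathcal R$.

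Since $\mathcal R$ is connected, the map is onto. The last claim of the theorem follows from Lemma \ref{le:time}.
\end{proof}

\subsection{On constants of motion and asymptotics}

\begin{coro}\label{co:const}
With $D_{j,k}$ as in \eqref{D} and $i_{p+1}=N+1$, the functions
\[
H_p=\sum_{1\le i_1<\dots<i_p\le N}\ \prod_{r=1}^p\big(e^{2x_{i_r}}-e^{2x_{i_r-1}}\big)D_{i_r,i_{r+1}},\qquad 1\le p\le N,
\]
and their barred versions are $2N$ functionally independent constants of motion of \eqref{ODE} on $\mathcal Q$. As $t\to+\infty$,
\begin{gather*}
x_{k'}=\frac t2\Big(\frac1{\lambda_k}+\frac1{\mu_k}\Big)+\mathrm{const}+o(1),\\
m_{k'}n_{k'}+c_{k'}\to\frac1{\lambda_k},\qquad m_{k'}n_{k'}-c_{k'}\to\frac1{\mu_k}.
\end{gather*}
\end{coro}

\begin{proof}
By Lemma \ref{le:K}, $H_p$ and $\bar H_p$ are the elementary symmetric functions of the $1/\lambda_i$ and of the $1/\mu_j$. They are conserved by Lemma \ref{le:time}. They are independent because the spectral map and its inverse \eqref{sol} are smooth.

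Keep the dominant terms in \eqref{sol}. Up to positive constant factors,
\[
A_{k'}\sim a_kb_k,\qquad Q_{k'}\sim\frac1{b_k},\qquad S_{k'}\sim\frac1{a_k},\qquad W_{k'}\sim\frac1{a_kb_k}.
\]
The first relation gives the asymptotics of $x_{k'}$. Keeping track of the constants gives $A_{k'}\bar W_{k'}\to1/\lambda_k$. By \eqref{D},
\[
m_{k'}n_{k'}+c_{k'}=A_{k'}\big(\bar W_{k'}+W_{k'+1}-2Q_{k'}S_{k'+1}\big).
\]
The last two terms vanish for $k=1$, and their contribution is $O(a_k/a_{k-1})=o(1)$ for $k>1$. This gives the first limit, and the second follows by symmetry.
\end{proof}

\begin{remark}
On $\mathcal Q_0$ we have $\mu_i=\lambda_i$, $b_i=a_i$ and $D_{j,k}=(Q_j-Q_k)^2$. The $H_p$ then become the Novikov constants of motion found in \cite{Chang}. The formulas for $A_{k'}$ and $Q_{k'}$ become the known formulas for the positions of Novikov and DP peakons \cite{HLS,LS05}.
\end{remark}

\end{document}
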